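\documentclass[a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{geometry,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\jap}[1]{\langle #1\rangle}
\newcommand{\one}{\mathbf{1}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sM}{\mathsf{M}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{nb}[thm]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[The Schrödinger-KdV system below $L^2$]{Global well-posedness below $L^2$ for the Schrödinger-Korteweg-de Vries system}
\author{Claude}
\date{Autonomous unpublished manuscript}
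\keywords{Schrödinger-KdV system, global well-posedness, infinite mass, a priori bounds.}

\begin{document}

\begin{abstract}
We prove that the Schrödinger-Korteweg-de Vries system with a defocusing cubic term is globally well-posed in $H^k(\R)\times H^s(\R)$ for $-\epsilon_0<k<0$ and $-3/4<s<4k$, where $\epsilon_0>0$ is a small absolute constant. There is no restriction on the size of the data or on the signs of the coupling constants, and the line $s=4k$ cannot be crossed. The main ingredient is a polynomial-in-time a priori bound for data of infinite mass. It holds for either sign of the cubic term, and it comes from pairing the conservation laws of KdV with a weighted momentum of the Schrödinger component.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setting and main results}
We study the evolution of rough data, over long times, under the system
\begin{equation}\tag{NLS-KdV}\label{sys}
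\begin{cases}
iu_t+u_{xx}=\alpha uv+\beta|u|^2u,\\
v_t+v_{xxx}+vv_x=\gamma(|u|^2)_x,
\end{cases}
\qquad (t,x)\in\R\times\R,\quad \alpha,\beta,\gamma\in\R\setminus\{0\}.
\end{equation}
The complex unknown $u$ describes a short wave and the real unknown $v$ a long wave, for instance in a plasma or on the surface of a fluid. Each equation is completely integrable once the coupling is removed, but the system is not (see \cite{BOP,CL}).

\medskip
The local theory in $H^k(\R)\times H^s(\R)$ was developed by Bekiranov, Ogawa and Ponce \cite{BOP}, Corcho and Linares \cite{CL}, Guo and Wang \cite{GW} and Wu \cite{Wu}. Correia, Linares and Silva \cite{CLS} then established local well-posedness throughout
\[
\mathcal A=\{(k,s):\ k\ge0,\quad -3/4<s<4k,\quad -2<k-s<3\}.
\]
Ban, Chen and Zhang \cite{BCZ} added the boundary of $\mathcal A$ and showed that the flow is not $C^3$ outside $\overline{\mathcal A}$. For the system without the cubic term, their local theory reaches $H^{-3/16}\times H^{-3/4}$.

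The global results in these works rest on the energy and on the condition $\alpha\gamma>0$. The space $H^1\times H^1$ was treated in \cite{CL}. Pecher \cite{Pecher} and Wu \cite{Wu} used the I-method to lower the regularity, eventually to $k=s>1/2$, and \cite{CLS} covers all $(k,s)\in\mathcal A$ with $k,s>1/2$.

The side $k=0$ of $\mathcal A$ is a barrier in two ways. To its left, solutions cannot be built by Picard iteration. Moreover the mass $\|u\|_{L^2}^2$, which is the roughest conserved norm, is infinite. For the cubic Schrödinger equation alone, this barrier was removed by Harrop-Griffiths, Killip and Vi\c{s}an \cite{HKV} with the method of commuting flows of \cite{KV}. Such flows are not available for \eqref{sys}. Our main result crosses the barrier globally in time. For a small absolute constant $\epsilon_0>0$, let
\[
\mathcal B=\{(k,s):\ -\epsilon_0<k<0,\quad -3/4<s<4k\}.
\]

\begin{thm}\label{thm:gwp}
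Let $\beta>0$ and $(k,s)\in\mathcal B$. Then \eqref{sys} is globally well-posed in $H^k(\R)\times H^s(\R)$. That is, smooth data have global solutions and, for every $T>0$, the data-to-solution map has a unique continuous extension
\[
H^k\times H^s\longrightarrow C([-T,T];H^k\times H^s).
\]
\end{thm}

The limits so obtained solve \eqref{sys} in the sense of distributions, with the nonlinear terms defined by the estimates of Sections \ref{sec:method} and \ref{sec:multi}. The global part of the theorem comes from the following estimate, in which all signs are arbitrary.

\begin{thm}\label{thm:bound}
Let $-\epsilon_0<k<0$ and $-3/4<s\le-1/2$. Smooth solutions of \eqref{sys} are global and satisfy
\begin{equation}\label{eq:poly}
\|u(t)\|_{H^k}+\|v(t)\|_{H^s}\le C\big(1+|t|+\|u_0\|_{H^k}+\|v_0\|_{H^s}\big)^{p},\qquad t\in\R,
\end{equation}
where $p$ is an absolute constant and $C=C(k,s,\alpha,\beta,\gamma)$. Every $(u_0,v_0)\in H^k\times H^s$ has a global distributional solution that satisfies \eqref{eq:poly}.
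\end{thm}

The upper side of $\mathcal B$ is a true obstruction, even to continuity.

\begin{thm}\label{thm:ill}
Let $-1/12\le k<0$ and $s>4k$. There are smooth solutions with $v_j(0)=0$ and $\|u_j(0)\|_{H^k}\to0$ such that $\|v_j(t)\|_{H^s}\to\infty$ for every sufficiently small $t>0$.
\end{thm}

\begin{nb}
The constant $\epsilon_0$ given by the proof is very small, and we have not optimized it. We do not treat the line $s=4k$ or the range $s\le-3/4$. When $\beta<0$ we claim only existence and \eqref{eq:poly}.
\end{nb}

\begin{nb}
Among related results for non-integrable equations, Ifrim and Laurens \cite{IL} proved local-in-time a priori bounds in $H^{-1}$ for perturbations of KdV. Ifrim, Martinez and Tataru \cite{IMT} obtained global bounds for a class of scalar cubic defocusing equations, with data that are small in negative Sobolev spaces. Deift and Zhou \cite{DZ} developed a perturbation theory around the defocusing cubic equation for regular, localized data.
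\end{nb}

Section \ref{sec:method} fixes the functional setting and explains the strategy, and Section \ref{sec:multi} contains the multilinear estimates. Theorem \ref{thm:bound} is proved in Section \ref{sec:apriori}. In Section \ref{sec:lin} we bound the linearized Schrödinger flow. Theorems \ref{thm:gwp} and \ref{thm:ill} are proved in Sections \ref{sec:well} and \ref{sec:ill}.

\bigskip
\noindent\textit{Notation.} Smooth means $H^\infty$. We put $D=-i\partial_x$ and $\epsilon=-k$. We fix an even $\chi\in C_c^\infty((-2,2);[0,1])$ equal to $1$ on $[-1,1]$, and write $P_{\le L}=\chi(D/L)$. The letters $H,L,M$ range over dyadic numbers $\ge1$. Implicit constants may depend on $\alpha,\beta,\gamma$ and on the exponents. The symmetry $(u,v)(t,x)\mapsto(\bar u,v)(-t,-x)$ allows us to consider only $t\ge0$.

\section{Description of the method}\label{sec:method}

\subsection{Functional setting}
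We use the Bourgain norms
\[
\|u\|_{X^{k,b}}=\|\jap{\xi}^k\jap{\tau+\xi^2}^b\hat u\|_{L^2_{\tau,\xi}},\qquad
\|v\|_{Y^{s,b}}=\|\jap{\eta}^s\jap{\tau-\eta^3}^b\hat v\|_{L^2_{\tau,\eta}}.
\]
A subscript $J$ denotes restriction to a time interval, always of length at most one. We take $b=\frac12+\theta$ and $b'=-\frac12+2\theta$, where $\theta\in(0,1/20]$ is as small as the regularities in use require. The following facts, and their analogues for $Y$, are standard \cite{Tao}:
\begin{align}
\|u\|_{X_J^{k,b}}&\lesssim\|u(t_0)\|_{H^k}+\|iu_t+u_{xx}\|_{X_J^{k,b-1}},&&t_0\in J,\label{eq:lin}\\
\|u\|_{X_J^{k,b_1}}&\lesssim|J|^{b_2-b_1}\|u\|_{X_J^{k,b_2}},&&-\tfrac12<b_1\le b_2<\tfrac12,\label{eq:time}\\
\|\one_Ju\|_{X^{k,b_1}}&\lesssim|J|^{\frac12-b_1}\|u\|_{X_J^{k,b}},&&0\le b_1<\tfrac12.\label{eq:cut}
\end{align}
Sharp time cutoffs are bounded on $X^{k,b-1}$. Hence, if $J$ is a union of intervals $J_i$, \eqref{eq:lin} gives
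\begin{equation}\label{eq:glue}
\|u\|_{X_J^{k,b}}\lesssim\sum_i\|u\|_{X_{J_i}^{k,b}}.
\end{equation}
The Strichartz, local smoothing and maximal estimates \cite{KPV91} transfer to
\begin{gather}
\|u\|_{L^\infty_tL^2_x\cap L^8_tL^4_x\cap L^4_tL^\infty_x}+\||D|^{\frac12}u\|_{L^\infty_xL^2_t}\lesssim\|u\|_{X^{0,b}},\label{eq:strS}\\
\||D|^{\frac14}v\|_{L^4_tL^\infty_x}+\||D|^{-\frac14}v\|_{L^4_xL^\infty_t}\lesssim\|v\|_{Y^{0,b}}.\label{eq:strA}
\end{gather}
Both $X^{0,2/5}$ and $Y^{0,2/5}$ embed in $L^4_{t,x}$. The bilinear estimate of Ozawa and Tsutsumi \cite{OT} gives the first inequality below. The second, for small $\nu>0$, follows by interpolation with the $L^4$ embedding:
\begin{equation}\label{eq:OT}
\|\jap D^{\frac12}(u_1\bar u_2)\|_{L^2_{t,x}}\lesssim\prod_{j=1}^2\|u_j\|_{X^{0,b}},\qquad
\|\jap D^{\frac12-\nu}(u_1\bar u_2)\|_{L^2_{t,x}}\lesssim\prod_{j=1}^2\|u_j\|_{X^{0,\frac12-\frac\nu{10}}}.
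\end{equation}

We also use the following results on the uncoupled equations.

\begin{lem}[\cite{KPV96}]\label{lem:kpv}
If $s>-3/4$ and $\theta$ is small, then $\|\partial_x(v_1v_2)\|_{Y^{s,b'}}\lesssim\|v_1\|_{Y^{s,b}}\|v_2\|_{Y^{s,b}}$.
\end{lem}

Let $\varpi\ge1$ be an even weight, nondecreasing in $|\eta|$, with $\varpi(2\eta)\lesssim\varpi(\eta)$. Then $\varpi(\eta_1+\eta_2)\lesssim\varpi(\eta_1)+\varpi(\eta_2)$. Thus $\varpi(D)$ may be inserted on the left of this estimate and distributed to one factor at a time on the right. We call this the \emph{weighted form} of the estimate.

\begin{lem}[\cite{HKV,KVZ}]\label{lem:hkv}
Let $-1/2<k<0$. The flow of
\begin{equation}\label{nls}
iq_t+q_{xx}=2|q|^2q
\end{equation}
extends from Schwartz data to a continuous map $\R\times H^k\to H^k$. Moreover $\sup_t\|q(t)\|_{H^k}$ is bounded in terms of $\|q(0)\|_{H^k}$.
\end{lem}

\subsection{The a priori bound}
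Suppose that $v$ has size $B$. The KdV equation is perturbative for a time $B^{-2}$, during which the forcing changes $v$ by about $B^{-1}\|u\|_{L^2}^2$. Iterating in the manner of Colliander, Holmer and Tzirakis \cite{CHT} suggests $\dot B\lesssim\|u\|_{L^2}^2B$. Below $L^2$ this does not exclude blow-up, because the mass that interacts with $v$ is itself a positive power of $B$. We need to gain a power of $B$.

We measure $v$ by a quantity $E\approx\int\sM(\eta^2)|\hat v|^2$ that KdV conserves exactly. It is built from the Gardner transformation \cite{MGK}, following \cite{BK,KVZ}. We then correct $E$ by a weighted momentum $\int m(\xi)|\hat u|^2$. A long wave of frequency $\eta$ resonates with short waves of frequency close to $\xi=-\eta^2/2$. The choice
\[
m'(\xi)=\sM(-2\xi)
\]
therefore cancels the resonant exchange, like a Manley-Rowe relation. The nonresonant exchange gains a power of $B$, because $u$ stays perturbative for much longer than $B^{-2}$. Finally, the mass is almost conserved below each high frequency. Here we use the I-method \cite{CKSTT} and the frequency-dependent time scales of \cite{CCT,KT}.

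\subsection{Continuity of the flow}
We write $u=q+w$, where $q$ solves the uncoupled Schrödinger equation with the same data, and seek $w$ at positive regularity. This requires inverting the linearization of \eqref{nls} around a solution of infinite mass. We first show that, for finite mass, the linearized flow is bounded by a \emph{power} of the mass. The proof uses squared eigenfunctions of the Zakharov-Shabat system \cite{ZS,Kaup} and the defocusing sign. A telescoping argument then gives the inverse around $q$ with a small loss of derivatives. The smoothing of the term $uv$, an effect also exploited in \cite{CLS}, pays for this loss.

\section{Multilinear estimates}\label{sec:multi}

Bourgain norms depend only on the modulus of the Fourier transform. In this section we may therefore assume that transforms are nonnegative, and replace symbols by majorants.

\begin{lem}\label{lem:cubic}
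Let $\xi_j$ be the frequency of $u_j$, let $\xi_4=\xi_1-\xi_2+\xi_3$, and put $d=1+|\xi_1-\xi_2|+|\xi_3-\xi_2|$. The product $u_1\bar u_2u_3$, with a symbol $|a|\lesssim d^{1/2}$ inserted, is bounded from $(X^{0,b})^3$ to $X^{0,-2/5}$. In particular,
\begin{equation}\label{eq:cubic}
\|u_1\bar u_2u_3\|_{X^{\sigma,-2/5}}\lesssim\prod_{j=1}^3\|u_j\|_{X^{\sigma_j,b}}
\end{equation}
if $\sigma\le\sigma_1+\sigma_2+\sigma_3$ and $\max(\sigma,0)+\sum_j\max(-\sigma_j,0)\le1/2$.
\end{lem}

\begin{proof}
By \eqref{eq:OT}, both $u_3\jap D^{1/2}(u_1\bar u_2)$ and $u_1\jap D^{1/2}(u_3\bar u_2)$ lie in $L^{4/3}\subset X^{0,-2/5}$. For \eqref{eq:cubic}, note that $\max_{j\le4}\jap{\xi_j}\lesssim d\min_{j\le4}\jap{\xi_j}$.
\end{proof}

Both coupling terms are dual to $\iint u_1\bar u_2v\,dx\,dt$. Let $\Lambda_a(u_1,u_2,v)$ be this integral with a symbol $a$ inserted. The frequencies of $u_1,v,u_2$ are $\xi_1$, $\eta$ and $\xi_2=\xi_1+\eta$. The resonance function is
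\[
\Omega=\eta^3+\xi_2^2-\xi_1^2=\eta(\eta^2+2\xi),\qquad \xi=\tfrac12(\xi_1+\xi_2).
\]
The \emph{block} $H$ is the set $H\le1+|\xi_1|+\eta^2<2H$. On it, $\jap{\xi_1},\jap{\xi_2},\jap\eta^2\lesssim H$. A subset of the block is \emph{transversal} if $|2\xi_1+3\eta^2|\gtrsim H$ on it, or if $H\lesssim1$.

\begin{lem}\label{lem:block}
Let $|a|\le1$ be supported in the block $H$.
\begin{enumerate}
\item[(i)] If the support is transversal, then $|\Lambda_a|\lesssim H^{-1/2}\|u_1\|_{X^{0,b}}\|u_2\|_{L^2_{t,x}}\|v\|_{Y^{0,b}}$.
\item[(ii)] If $|\Omega|\gtrsim H^{3/2}$ on the support, then $|\Lambda_a|\lesssim H^{-3/5}\|u_1\|_{X^{0,2/5}}\|u_2\|_{X^{0,2/5}}\|v\|_{Y^{0,2/5}}$.
\end{enumerate}
Every block is the union of a set of type \textup{(i)} and a set of type \textup{(ii)}.
\end{lem}

\begin{proof}
For $H\lesssim1$, (i) follows from the $L^4$ embeddings. Otherwise, the map $(\xi_1,\eta)\mapsto(\xi_1+\eta,\eta^3-\xi_1^2)$ is at most three-to-one and has Jacobian $|2\xi_1+3\eta^2|\gtrsim H$. Plancherel's theorem gives (i) when $u_1,v$ are free waves, and the general case follows by transference. In (ii), some factor has modulation $\gtrsim H^{3/2}$. Place it in $L^2$ and the other two in $L^4$. Finally, if $H$ is large and $|2\xi_1+3\eta^2|\le H/10$, then $\eta^2\ge H/3$ and $|\eta^2+2\xi|\ge H/2$.
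\end{proof}

The next estimates are variants of those in \cite{CL,Wu,CLS}.

\begin{lem}\label{lem:coupling}
Let $\sigma,\sigma'\ge0$ and $-1<s<0$. For small $\theta$,
\begin{align}
\|uv\|_{X^{\sigma,b'}}&\lesssim\|u\|_{X^{-\sigma',b}}\|v\|_{Y^{s,b}}&&\text{if }\sigma+\sigma'<(1+s)/2,\label{eq:B1}\\
\|\partial_x(u_1\bar u_2)\|_{Y^{s,b'}}&\lesssim\|u_1\|_{X^{-\sigma,b}}\|u_2\|_{X^{-\sigma,b}}&&\text{if }s<-4\sigma.\label{eq:B2}
\end{align}
\end{lem}

\begin{proof}
By duality and Lemma \ref{lem:block}, the block $H$ contributes $H^{\sigma+\sigma'-(1+s)/2}$ to \eqref{eq:B1}. In \eqref{eq:B2}, the dual function $v$ lies in $Y^{-s,-b'}$. Interpolating (i) with the bound $\|u_1\|_{X^{0,b}}\|u_2\|_{X^{0,b}}\|v\|_{L^2}$, we may replace $Y^{0,b}$ by $Y^{0,-b'}$ at the cost of $H^{3\theta}$. Since $|\eta|\jap\eta^s\lesssim H^{(1+s)/2}$, the block contributes $H^{s/2+2\sigma+3\theta}$. Both series converge.
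\end{proof}

Lemmas \ref{lem:kpv}, \ref{lem:cubic} and \ref{lem:coupling} give the known local theory in $L^2\times H^s$ for $-3/4<s<0$, with uniqueness in $X_J^{0,b}\times Y_J^{s,b}$. Their weighted forms propagate $H^j\times H^{s+j}$ regularity. As the mass is conserved, \emph{a smooth solution persists as long as $\|v(t)\|_{H^s}$ stays bounded}.

We need two more estimates on short intervals. Write $\Lambda_a^J$ for $\Lambda_a(u,u,v)$ with the time integral restricted to $J$, and let $\nu>0$ be small.

\begin{lem}\label{lem:short}
Let $a$ be supported in the block $H$ and in $\{\jap\eta\sim M\}$. Let $v_M$ be the part of $v$ with $\jap\eta\sim M$, and put $S=\|u\|^2_{X_J^{-\nu,b}}\|v_M\|_{Y_J^{0,b}}$. Then
\begin{align}
|\Lambda_a^J|&\lesssim H^{2\nu-\frac12}|J|^{\frac12}\|a\|_\infty\,S\qquad\text{if the support is transversal},\label{eq:shortT}\\
|\Lambda_a^J|&\lesssim H^{4\nu}\big(M^{-\frac12}+|J|^{\frac14}M^{-\frac14}\big)\|\jap\Omega^{-\frac12}a\|_\infty\,S\qquad\text{in all cases}.\label{eq:shortN}
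\end{align}
\end{lem}

\begin{proof}
Passing from $X^{0,b}$ to $X^{-\nu,b}$ costs $H^{2\nu}$. For \eqref{eq:shortT}, apply Lemma \ref{lem:block}(i) with $u_2=\one_Ju$.

For \eqref{eq:shortN}, take $u_1=u_2=\one_Ju$ and $b_1=\frac12-\frac\nu{10}$. Then $\jap\Omega^{1/2}\lesssim H^\nu\jap\Omega^{b_1}$, and $\jap\Omega$ is bounded by a multiple of the largest modulation. If that modulation belongs to $v$, the second estimate in \eqref{eq:OT} gives the factor $M^{\nu-1/2}$. If it belongs to $u_1$, we use
\[
\|u_2v_M\|_{L^2}\le\|u_2\|_{L^4_tL^2_x}\|v_M\|_{L^4_tL^\infty_x}\lesssim M^{-\frac14}\|u_2\|_{X^{0,1/4}}\|v_M\|_{Y^{0,b}}
\]
and \eqref{eq:cut}. The case of $u_2$ is symmetric.
\end{proof}

\begin{lem}\label{lem:moment}
Let $m$ be real and supported in $[-2L,2L]$, with $|m'|\lesssim1$. Put $P_m=\int\bar u\,m(D)u\,dx$. For a smooth solution of \eqref{sys}, the increment of $P_m$ over $J$ is
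\[
-i\alpha\Lambda^J_{m(\xi_2)-m(\xi_1)}+O\big(L^{6\nu}\|u\|^4_{X_J^{-\nu,b}}\big).
\]
\end{lem}

\begin{proof}
The first term comes from $\alpha uv$. After symmetrization, the cubic term gives a quadrilinear form whose symbol is a constant multiple of $m(\xi_1)-m(\xi_2)+m(\xi_3)-m(\xi_4)$. This symbol is $O(\min(L,d))$, and on its support all $\jap{\xi_j}\lesssim L+d$. Now
\[
(L+d)^{4\nu}\min(L,d)\lesssim L^{6\nu}\big(\jap{\xi_1-\xi_2}^{1-2\nu}+\jap{\xi_3-\xi_2}^{1-2\nu}\big).
\]
Since $\xi_1-\xi_2=\xi_4-\xi_3$ and $\xi_3-\xi_2=\xi_4-\xi_1$, each term is bounded by applying the second estimate in \eqref{eq:OT} twice to $\one_Ju$.
\end{proof}

\section{A priori bounds}\label{sec:apriori}

Let $-3/4<s\le-1/2$. Let $\nu$ be a sufficiently small absolute constant, and assume $0<\epsilon\le\nu/200$ and $\theta\le\nu$. Given $R,T\ge1$, consider a smooth solution on $[0,T']\subset[0,T]$ with $\|u_0\|_{H^k}+\|v_0\|_{H^s}\le R$. Put
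\[
B=C_*(R+T)^{2/\nu},
\]
where $C_*=C_*(k,s,\alpha,\beta,\gamma)$ is large, and
\[
N=B^{49/50},\quad K=B^{99/50},\quad n=B^{1/5},\quad \Delta=nB^{-2},\quad \omega(\eta)=\jap{\eta/N}^{-s},\quad I=\omega(D)^{-1}.
\]
We write $x\lessapprox y$ for $x\lesssim B^{C\nu}y$, where $C$ is absolute and independent of $\nu$. Our bootstrap assumption is
\begin{equation}\label{eq:boot}
\|u(t)\|_{H^k}\le B^\nu,\qquad\|Iv(t)\|_{L^2}\le B,\qquad 0\le t\le T'.
\end{equation}
At $t=0$ these two norms are at most $R$ and $N^{3/4}R$. We shall improve both bounds in \eqref{eq:boot} by a factor $1/2$.

\subsection{Bounds on short intervals}

\begin{lem}\label{lem:local}
If $J\subset[0,T']$ and $|J|\le\Delta$, then
\begin{equation}\label{eq:local}
\|u\|_{X_J^{-\nu,b}}\lesssim B^\nu,\qquad\|Iv\|_{Y_J^{0,b}}\lessapprox n^{1/2}B.
\end{equation}
\end{lem}

\begin{proof}
For $\ell\le\Delta$, define
\[
\mathcal X(\ell)=\sup\big\{H^{-\epsilon}\|P_{\le H}u\|_{X_J^{0,b}}:\ H\ge1,\ J\subset[0,T'],\ |J|\le\min(\ell,H^{-\nu/2})\big\}.
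\]
By \eqref{eq:glue}, $\mathcal X(\ell)\lesssim\mathcal X(\ell/2)$. Also, for $|J|\le\ell$,
\[
\|u\|_{X_J^{-\nu,b}}\lesssim\sum_HH^{-\nu+\nu/2+\epsilon}\mathcal X(\ell)\lesssim\mathcal X(\ell).
\]
The solution is smooth, so \eqref{eq:lin} and \eqref{eq:boot} give $\mathcal X(\ell)\lesssim B^\nu$ for small $\ell$. By repeated doubling of $\ell$, it suffices to assume $\mathcal X:=\mathcal X(\ell)\le B^{2\nu}$ and to deduce both $\mathcal X\lesssim B^\nu$ and the bound on $v$ for $|J|\le\ell$.

\smallskip\noindent\textit{Step 1. The bound on $v$.}
By \eqref{eq:B2}, the forcing $f=\gamma(|u|^2)_x$ satisfies $\|If\|_{Y_J^{0,b-1}}\lesssim N^{3/4}B^{4\nu}\ll B$. Let $\delta=cB^{-2}$ with $c$ small. On a subinterval $J'\subset J$ of length at most $\delta$, starting at $t_0$, rescale $v$ to $\delta^{2/3}v(t_0+\delta t,\delta^{1/3}x)$. The multiplier $I$ becomes $\jap{D/N'}^s$ with $N'=N\delta^{1/3}\ge1$.

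With this multiplier, the rescaled data and forcing have norms $O(\delta^{1/2}B)=O(c^{1/2})$ in $L^2$ and $Y^{0,b-1}$. For the forcing we have used $\jap{\delta r}\ge\delta\jap r$. The weighted form of Lemma \ref{lem:kpv}, with $\varpi=(\jap\eta/\jap{\eta/N'})^{-s}$, holds uniformly in $N'$. The contraction principle therefore bounds the rescaled solution by $O(\delta^{1/2}B)$. Undoing the scaling,
\[
\|Iv\|_{Y_{J'}^{0,b}}\lesssim\delta^{-\theta}B.
\]

Now take a smooth partition of unity in time at scale $\delta$. Each cutoff has norm $O(\delta^{-\theta})$ on $Y^{0,b}$. For functions whose time supports have bounded overlap, the Gagliardo form of the $H^b_t$ norm gives $\|\sum f_j\|_{H^b_t}^2\lesssim\sum\|f_j\|_{H^b_t}^2$. There are $O(n)$ pieces, so $\|Iv\|_{Y_J^{0,b}}\lesssim n^{1/2}\delta^{-2\theta}B\lessapprox n^{1/2}B$.

\smallskip\noindent\textit{Step 2. The coupling term.}
By \eqref{eq:time}, Bernstein's inequality and \eqref{eq:boot},
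\[
\|P_{\le N^2}u\,P_{\le N}v\|_{X_J^{0,b-1}}\lessapprox\Delta N^{1/2}B\le B^{-3/10}.
\]
The rest of $uv$ comes from blocks $H\gtrsim N^2$. By Lemma \ref{lem:block} and \eqref{eq:time}, its $X_J^{0,b-1}$ norm is
\[
\lessapprox\sum_{H\gtrsim N^2}H^\nu\big(\Delta^{\frac12}H^{-\frac12}+H^{-\frac35}\big)(H/N^2)^{\frac38}\,n^{\frac12}B
\lessapprox\big(\Delta^{\frac12}N^{-1}+N^{-\frac65}\big)B^{\frac{11}{10}}\lesssim B^{-\frac1{20}}.
\]
Hence $\|uv\|_{X_J^{0,b-1}}\le1$.

\smallskip\noindent\textit{Step 3. The cubic term.}
Let $|J|\le\min(\ell,H^{-\nu/2})$ and $u'=P_{\le8H}u$. In $P_{\le H}(|u|^2u-|u'|^2u')$, all frequencies satisfy $\jap{\xi_j}\lesssim d$. Lemma \ref{lem:cubic} and \eqref{eq:time} give
\[
\|P_{\le H}(|u|^2u)\|_{X_J^{0,b-1}}\lesssim|J|^{\frac1{20}}\big(\|u'\|^3_{X_J^{0,b}}+\|u\|^3_{X_J^{-\nu,b}}\big)\lesssim\Delta^{\frac1{40}}H^{3\epsilon-\frac\nu{80}}\mathcal X^3\le H^\epsilon.
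\]
Now \eqref{eq:lin} and \eqref{eq:boot} yield $\mathcal X\lesssim B^\nu$.
\end{proof}

\begin{lem}\label{lem:mass}
On $[0,T']$ we have $\|u(t)\|_{H^k}\le B^\nu/2$.
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:moment} with $m=L\chi(\cdot/L)^2$, and divide by $L$. The symbol $\chi(\xi_2/L)^2-\chi(\xi_1/L)^2$ is bounded and lives on blocks $H\gtrsim L$. By Lemmas \ref{lem:block} and \ref{lem:local}, the increment of $\|P_{\le L}u\|_{L^2}^2$ over an interval of length at most $\Delta$ is
\[
\lessapprox L^{6\nu-1}+\sum_{H\gtrsim L}H^{2\nu-\frac18}n^{\frac12}B\lesssim L^{-\frac19}B^{\frac{11}{10}}.
\]
There are $O(TB^{9/5})$ such intervals. Thus $\|P_{\le L}u(t)\|_{L^2}^2\le\|P_{\le L}u_0\|_{L^2}^2+1$ for all $L\ge L_0\sim B^{40}$. Consequently
\[
\|u(t)\|_{H^k}^2\lesssim\|P_{\le L_0}u(t)\|_{L^2}^2+\sum_{L>L_0}L^{-2\epsilon}\|P_{\le L}u(t)\|_{L^2}^2\lesssim B^{80\epsilon}R^2\le B^{7\nu/5}.\qedhere
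\]
\end{proof}

\subsection{A conserved quantity for KdV}
In this subsection $\kappa$ ranges over $\{N,2N,4N,\dots\}$. Define
\[
\sM(r)=\sum_\kappa\Big(\frac\kappa N\Big)^{2s}\frac{\kappa^2}{\kappa^2+r},\qquad r\ge0.
\]
Since $-1<s<0$, we have $\sM(\eta^2)\sim\omega(\eta)^{-2}$. We extend $\sM$ smoothly to $\R$, so that it vanishes for $r\le-N^2/2$ and satisfies $|\sM|\lesssim1$ and $|\sM'|\lesssim N^{-2}$.

\begin{lem}\label{lem:gardner}
There is a function $E(t)\sim\|Iv(t)\|_{L^2}^2$ whose increment over any $J\subset[0,T']$ with $|J|\le\Delta$ equals $-2i\gamma\Lambda^J_{\eta\sM(\eta^2)}+\mathcal R_J$, where $|\mathcal R_J|\lessapprox nB^{-1/25}$.
\end{lem}

\begin{proof}
\textit{Step 1. The Gardner variable.}
By \eqref{eq:boot}, $g_1=(\kappa+\partial_x)^{-1}v$ satisfies $\|g_1\|_{L^2}\lesssim B/N\ll\kappa^{1/2}$. The operator $(\kappa+\partial_x)^{-1}$ has norm $O(\kappa^{-1/2})$ from $L^1$ to $L^2$. By contraction, there is a real solution of
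\[
g=g_1+\tfrac16(\kappa+\partial_x)^{-1}(g^2),\qquad\text{that is,}\qquad v=g_x+\kappa g-\tfrac16g^2,
\]
with $\|g\|_{L^2}\sim\|g_1\|_{L^2}$. It is smooth because $v$ is. Put $E_\kappa=\kappa^2\|g\|_{L^2}^2$ and $E=\sum_\kappa(\kappa/N)^{2s}E_\kappa$. Then $E\sim\int\sM(\eta^2)|\hat v|^2\sim\|Iv\|_{L^2}^2$.

By Cauchy-Schwarz,
\[
|(\kappa\pm\partial_x)^{-1}(gh)|\le\|g\|_{L^2}\big(e^{-2\kappa|\cdot|}*|h|^2\big)^{1/2}.
\]
So $h\mapsto(\kappa\pm\partial_x)^{-1}(gh)$ has small norm on each of the spaces $Z=L^2_x$, $L^4_x$ and $L^4_xL^\infty_t$. Neumann series give a solution of $(\kappa-\partial_x-g/3)\phi=g$, together with the bounds
\begin{equation}\label{eq:gphi}
\|g\|_Z+\kappa\|\phi\|_Z\lesssim\|g_1\|_Z.
\end{equation}

\smallskip\noindent\textit{Step 2. The increment.}
Gardner's identity reads
\[
v_t+v_{xxx}+vv_x=\big(\partial_x+\kappa-\tfrac13g\big)\big(g_t+g_{xxx}+(\kappa g-\tfrac16g^2)g_x\big).
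\]
Pairing it with $\phi$ gives $\frac d{dt}E_\kappa=-2\gamma\kappa^2\int\phi_x|u|^2dx$. The equations for $g$ and $\phi$ show that
\[
\phi=(\kappa^2-\partial_x^2)^{-1}v+\phi_2,\qquad\phi_2=\tfrac16(\kappa^2-\partial_x^2)^{-1}(g^2)+\tfrac13(\kappa-\partial_x)^{-1}(g\phi).
\]
After summation in $\kappa$, the linear parts give $-2i\gamma\Lambda^J_{\eta\sM(\eta^2)}$.

\smallskip\noindent\textit{Step 3. The remainder.}
The operators $\kappa\partial_x(\kappa^2-\partial_x^2)^{-1}$ and $\partial_x(\kappa-\partial_x)^{-1}$ are convolutions with measures of bounded mass. Since $s>-3/4$,
\[
\frac{|\eta|^{1/4}\omega(\eta)}{\kappa+|\eta|}\lesssim\kappa^{-3/4}\omega(\kappa).
\]
We combine these facts with \eqref{eq:gphi}. Using first the embedding $\dot H^{1/4}\subset L^4$ and then the maximal estimate in \eqref{eq:strA}, we obtain on $J$
\[
\kappa^2\|\partial_x\phi_2\|_{L^\infty_tL^2_x}\lesssim\kappa^{-\frac12}\omega(\kappa)^2B^2,\qquad
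\kappa^2\|\partial_x\phi_2\|_{L^2_xL^\infty_t}\lessapprox\kappa^{-\frac12}\omega(\kappa)^2nB^2.
\]
Let $u'=P_{\le B^{10}}u$. The $L^8_tL^4_x$ estimate gives $\||u'|^2\|_{L^1_tL^2_x}\lessapprox\Delta^{3/4}$. By local smoothing and Hölder's inequality, a dyadic piece of $u$ at frequency $H$ gains $H^{-1/4}$ in $L^4_xL^2_t$. Hence $\||u|^2-|u'|^2\|_{L^2_xL^1_t}\lessapprox B^{-5/2}$. Summing in $\kappa$,
\[
|\mathcal R_J|\lessapprox N^{-\frac12}\big(B^2\Delta^{\frac34}+nB^{-\frac12}\big)\lesssim nB^{-1/25}.\qedhere
\]
\end{proof}

\subsection{Cancellation of the resonant exchange}
Define
\[
m(\xi)=\chi(\xi/K)\int_0^\xi\sM(-2\xi')\,d\xi'.
\]
As $s>-1$, the integral is $O(|\xi|\sM(|\xi|))$. Therefore
\begin{equation}\label{eq:m}
|m|\lesssim K,\qquad|m'(\xi)|\lesssim\sM(|\xi|),\qquad|m''|\lesssim N^{-2},\qquad m'(\xi)=\sM(-2\xi)\ \text{ for }|\xi|\le K.
\end{equation}

\begin{prop}\label{prop:incr}
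If $J\subset[0,T']$ and $|J|\le\Delta$, the increment of $E-\frac{2\gamma}\alpha P_m$ over $J$ has modulus $\lessapprox nB^{-1/200}$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:moment}, \ref{lem:local} and \ref{lem:gardner}, the increment equals $-2i\gamma\Lambda_a^J$ up to acceptable errors, where
\[
a=\eta\sM(\eta^2)-\big(m(\xi_2)-m(\xi_1)\big).
\]
Let $a'$ be the restriction of $a$ to a subset of the block $H$ on which $\jap\eta\sim M$. We insert \eqref{eq:local} in Lemma \ref{lem:short}, and use $\Delta\le1/N$ and $\omega(M)\le\jap{M/N}^{3/4}$. This gives
\begin{align}
|\Lambda^J_{a'}|&\lessapprox n\,H^{2\nu-\frac12}\omega(M)\|a'\|_\infty\qquad\text{on transversal sets},\label{eq:rateT}\\
|\Lambda^J_{a'}|&\lessapprox n^{\frac12}B\,H^{4\nu}\big(M^{-\frac12}+M^{\frac12}/N\big)\|\jap\Omega^{-\frac12}a'\|_\infty\qquad\text{on all sets}.\label{eq:rateN}
\end{align}

\smallskip\noindent\underline{\textbf{Case A.}} $H\le K/4$. Then $|\xi|\le K$, and \eqref{eq:m} gives
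\[
|a|\lesssim|\eta|\,|\sM(\eta^2)-\sM(-2\xi)|+N^{-2}\eta^2\lesssim N^{-2}(|\Omega|+\eta^2).
\]
There are $O(\log^2B)$ pairs $(H,M)$, so it suffices to bound each of them.

The set where $|\eta^2+2\xi|\le H^{1/2}$ is transversal, and $|a|\lesssim H/N^2$ on it. By \eqref{eq:rateT}, it contributes $\lessapprox nK^{1/2}N^{-2}\omega(K^{1/2})\le nB^{-1/2}$.

Elsewhere, $\eta^2\lesssim|\Omega|\lesssim MK$, so $\jap\Omega^{-1/2}|a|\lesssim N^{-2}(MK)^{1/2}$. As $M\lesssim K^{1/2}$, \eqref{eq:rateN} bounds the contribution by
\[
n^{\frac12}BKN^{-3}=nB^{-3/50}.
\]

\smallskip\noindent\underline{\textbf{Case B.}} $H>K/4$, and either $|\eta^2+2\xi|<\eta^2/2$ or $|\xi|>2\eta^2$. This set is transversal. On it $|\xi|\sim H$ and $M\lesssim H^{1/2}$, so \eqref{eq:m} gives $|a|\lesssim M\omega(M)^{-2}$. By \eqref{eq:rateT} and $s\le-1/2$, the total contribution is
\[
\lessapprox n\sum_{H>K/4}\ \sum_{M\lesssim H^{1/2}}H^{2\nu-\frac12}\frac M{\omega(M)}
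\lesssim n\sum_{H>K/4}H^{2\nu}(H/N^2)^{-\frac14}\lessapprox nB^{-1/200}.
\]

\smallskip\noindent\underline{\textbf{Case C.}} $H>K/4$, $|\eta^2+2\xi|\ge\eta^2/2$ and $|\xi|\le2\eta^2$. Here $M^2\sim H\gg N^2$ and $|\Omega|\gtrsim M^3$. Since $M\sM(M^2)\lesssim N$, we have $|a|\lesssim\min(M,K)$. By \eqref{eq:rateN}, the total contribution is
\[
\lessapprox n^{\frac12}\frac BN\sum_MM^{8\nu}\min(1,K/M)\lessapprox nB^{-2/25}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By \eqref{eq:boot} and \eqref{eq:m}, $|P_m|\lessapprox K$. Sum Proposition \ref{prop:incr} over $O(T/\Delta)$ intervals. Since $n/\Delta=B^2$ and $R,T\le B^{\nu/2}$,
\[
\|Iv(t)\|_{L^2}^2\lessapprox N^{3/2}R^2+K+TB^{2-1/200}\lessapprox B^{2-1/200}.
\]
For $\nu$ small and $C_*$ large, this gives $\|Iv(t)\|_{L^2}\le B/2$. Together with Lemma \ref{lem:mass}, it closes the bootstrap. As $\|v\|_{H^s}\le\|Iv\|_{L^2}$, the smooth solution exists on $[0,T]$, and \eqref{eq:poly} holds with $p=2/\nu$.

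Now approximate arbitrary data in $H^k\times H^s$ by smooth data. By Lemma \ref{lem:local} and \eqref{eq:glue}, the solutions $(u_j,v_j)$ are bounded in $X_J^{-\nu,b}\times Y_J^{s,b}$ for each $J$. A subsequence converges weakly in these spaces. By Arzelà-Ascoli, its truncations $P_{\le L}(u_j,v_j)$ converge locally uniformly, and hence so do the nonlinear terms formed from them.

As $L\to\infty$, the tails tend to zero in $X_J^{-2\nu,b}\times Y_J^{s',b}$, uniformly in $j$, for fixed $s'\in(-3/4,s)$. By Lemmas \ref{lem:kpv}, \ref{lem:cubic} and \ref{lem:coupling}, their contributions to the nonlinear terms tend to zero as distributions, again uniformly in $j$. The limit therefore solves \eqref{sys} with the given data. It inherits \eqref{eq:poly} by weak lower semicontinuity.
\end{proof}

\section{The linearized Schrödinger flow}\label{sec:lin}

In this section, space-time norms are taken over $[0,1]$. Given a solution $q$ of \eqref{nls}, define the real-linear operators
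\[
V_qw=4|q|^2w+2q^2\bar w,\qquad\mathcal L_q=i\partial_t+\partial_x^2-V_q.
\]
Assume that $\|q(0)\|_{L^2}\le A$, where $A\ge1$. The $L^2$ theory \cite{Tsu}, applied on intervals of length $cA^{-4}$, gives
\begin{equation}\label{eq:q}
\|q\|_{L^4_tL^\infty_x}\lesssim A^2,\qquad\|q\|_{X^{0,b}}\lesssim A+\||q|^2q\|_{L^2_{t,x}}\lesssim A^5.
\end{equation}
Gronwall's inequality bounds the linearized flow only exponentially in $A$. We need a polynomial bound.

\begin{prop}\label{prop:disp}
If $q$ and $w$ are Schwartz in $x$ and $\mathcal L_qw=0$, then
\[
\|w(t)\|_{L^\infty}\lesssim A^{34}(t-t')^{-1/2}\|w(t')\|_{L^1},\qquad0<t-t'\le1.
\]
\end{prop}

\begin{proof}
By time translation and scaling, we may take $t'=0$ and $t=1$; this scaling does not increase the mass. By density we may assume $w(0)\in C_c^\infty$. Choose $\kappa=C_0A^2$ so large that $\kappa\ge4A^2$ and $\kappa\ge\|q\|_{L^1_tL^\infty_x}$.

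\smallskip\noindent\textit{Step 1. Jost solutions.}
Let $z=\lambda+i\mu$, $\Sigma=\operatorname{diag}(1,-1)$ and
\[
Q=\begin{pmatrix}0&q\\\bar q&0\end{pmatrix},\qquad\mathsf U=-iz\Sigma+Q,\qquad\mathsf V=2z\mathsf U+i\Sigma(Q_x-Q^2).
\]
Equation \eqref{nls} is the compatibility condition $\mathsf U_t-\mathsf V_x+[\mathsf U,\mathsf V]=0$ for the system $\psi_x=\mathsf U\psi$, $\psi_t=\mathsf V\psi$. Let $\sT=\sT(p,p';z)$ be its transfer matrix from $p'=(t',y)$ to $p=(t,x)$. This matrix is entire in $z$ and has determinant one. On horizontal strips it is $O(e^{C|z|})$, with a constant depending on $q,p,p'$. Also $\sT(\bar z)=\sT(z)^\sharp$, where $\sharp$ conjugates the entries and exchanges the indices $1$ and $2$.

Let $\mu>0$. For a solution $\psi$, direct computation shows that $j=|\psi_1|^2-|\psi_2|^2$ satisfies
\begin{equation}\label{eq:j}
j_x=2\mu|\psi|^2,\qquad|j_t-4\lambda j_x|=4\mu|\psi^*\Sigma Q\psi|\le2|q|\,j_x.
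\end{equation}
This is where the defocusing sign is used. Put $\vartheta=zx+2z^2t$. Let $\psi_+$ and $\psi_-$ be the Jost solutions, which are holomorphic in $z$, with $e^{-i\vartheta}\psi_+\to(0,1)$ as $x\to+\infty$ and $e^{i\vartheta}\psi_-\to(1,0)$ as $x\to-\infty$. By \eqref{eq:j}, $j_+<0<j_-$. We may therefore write
\[
\psi_+=e^{i\vartheta+r_+}(m_+,1),\qquad\psi_-=e^{-i\vartheta+r_-}(1,m_-),\qquad|m_\pm|<1.
\]
The equation in $x$ becomes
\[
m_+(x)=-\int_x^\infty e^{2iz(y-x)}(q-\bar qm_+^2)\,dy,\qquad m_-(x)=\int_{-\infty}^xe^{2iz(x-y)}(\bar q-qm_-^2)\,dy,
\]
with $r_+=-\int_x^\infty\bar qm_+$ and $r_-=\int_{-\infty}^xqm_-$. Young's inequality gives $|m_\pm|\le A\mu^{-1/2}$ and $\|m_\pm\|_{L^2_x}\le A/\mu$, hence $|r_\pm|\le A^2/\mu$. In particular $|m_\pm|\le1/2$ for $\mu\ge\kappa$. Harnack's inequality, applied to $1-\Re(\zeta m_\pm)$ with $|\zeta|=1$, then gives
\begin{equation}\label{eq:harnack}
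1-|m_\pm|\ge\mu/(2\kappa),\qquad0<\mu\le\kappa.
\end{equation}
We also have
\begin{equation}\label{eq:mL2}
\sup_p\|m_\pm(p;\lambda+i\kappa)\|_{L^2(d\lambda)}\lesssim A.
\end{equation}
Indeed, the linear terms in the integral equations obey this bound by Plancherel's theorem. On any bounded $\lambda$-interval, the quadratic terms are at most $1/8$ of the left-hand side.

The projection onto $\psi_+$ along $\psi_-$ is
\begin{equation}\label{eq:P}
\sP=\frac1{1-m_+m_-}\begin{pmatrix}-m_+m_-&m_+\\-m_-&1\end{pmatrix},\qquad\|\sP\|=\frac{|\psi_+||\psi_-|}{|\det(\psi_-,\psi_+)|}\le\frac2{1-|m_+|}.
\end{equation}
Let $\varrho=|\psi_+(p)|/|\psi_+(p')|$. The determinant in \eqref{eq:P} does not depend on $(t,x)$, so
\begin{equation}\label{eq:TP}
\|\sT\sP(p')\|=\varrho\|\sP(p')\|,\qquad\|\sT(1-\sP(p'))\|=\varrho^{-1}\|\sP(p)\|.
\end{equation}
For $\mu\ge\kappa$ we have $\varrho\sim e^{-\mu(x-y+4\lambda(t-t'))}$. Write $\Ad\sT\,X=\sT X\sT^{-1}$ and $\Pi X=\sP(p')X(1-\sP(p'))$. For traceless $X$ and $\mu\ge\kappa$, it follows that
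\begin{equation}\label{eq:Ad}
\begin{aligned}
\Ad\sT\,\Pi X&=O(\varrho^2\|X\|),\\
\Ad\sT\,(1-\Pi)X&=\tr(\sP(p')X)\,(2\sP(p)-1)+O(\varrho^{-2}\|X\|).
\end{aligned}
\end{equation}

\smallskip\noindent\textit{Step 2. A path across the real axis.}
Fix $p=(1,x)$, $p'=(0,y)$ and $\lambda_0=(y-x)/4$. We claim that there is a point $z_1=\lambda_1+i\kappa$ with $\varrho(z_1)\sim1$, and a path from $z_1$ to $\bar z_1$ in $|\mu|\le\kappa$, of length $O(\kappa^5)$, on which $\|\sT\|\lesssim\kappa^6$.

On $|\mu|=2\kappa$, \eqref{eq:TP} gives $\|\sT\|\lesssim e^{8\kappa|\lambda-\lambda_0|}$. The maximum principle, applied to $e^{-(z-\lambda_0)^2}\sT$ in the strip, yields
\begin{equation}\label{eq:crude}
\log\|\sT\|\lesssim\kappa^2\qquad\text{for }|\lambda-\lambda_0|,|\mu|\le2\kappa.
\end{equation}

By \eqref{eq:j}, $j_+$ is strictly increasing in $x$. It is nondecreasing along curves of velocity $-4\lambda+2\|q(t)\|_{L^\infty}$, and nonincreasing along curves of velocity $-4\lambda-2\|q(t)\|_{L^\infty}$. Hence $j_+(p)-j_+(p')$ is positive for $\lambda=\lambda_0+\kappa$ and negative for $\lambda=\lambda_0-\kappa$.

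Let $\delta=\kappa^{-3}$ and consider the rectangle $|\lambda-\lambda_0|\le\kappa$, $\delta\le\mu\le\kappa$. The zero set of $j_+(p)-j_+(p')$ separates the vertical sides, so it contains a compact connected set $\mathcal C$ joining top and bottom. On $\mathcal C$, \eqref{eq:harnack} gives $\varrho^{\pm2}\lesssim\kappa/\mu$. Thus $\|\sT\|\le C(\kappa/\delta)^{3/2}=C\kappa^6$ there, by \eqref{eq:TP}.

We use the Beurling-Nevanlinna theorem \cite[Section 4.5]{Ran} in the following form. If $h\le C_1$ is subharmonic in $|z-z_*|<r_0$, with $C_1>0$, and its infimum on every circle $|z-z_*|=r<r_0$ is at most $0$, then $h(z)\le\frac4\pi C_1(|z-z_*|/r_0)^{1/2}$. Take $h=\log(\|\sT\|/C\kappa^6)$, $z_*\in\mathcal C$ and $r_0=\kappa/4$. By \eqref{eq:crude}, $\|\sT\|\lesssim\kappa^6$ within distance $2\delta$ of $\mathcal C$.

Choose a maximal $\delta$-separated subset of $\mathcal C$ that contains a top point $z_1$ and a bottom point. It has $O(\kappa^2/\delta^2)$ elements. By connectedness, the two chosen points are joined through this subset by a polygon with sides shorter than $2\delta$ and no repeated vertex. Continue it vertically to the real axis, and reflect. This proves the claim.

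\smallskip\noindent\textit{Step 3. A representation formula.}
Let $W$ be the matrix $Q$ with $w$ in place of $q$. Put $\dot{\mathsf V}=2zW+i\Sigma(W_x-QW-WQ)$ and $\Psi=(\psi_-,\psi_+)$. Linearizing the compatibility condition shows that the form $\Psi^{-1}(W\,dx+\dot{\mathsf V}\,dt)\Psi$ is closed.

For $\mu\ge\kappa$, its $(2,1)$ entry decays rapidly as $x\to-\infty$, and the other entries do so as $x\to+\infty$. Take the primitive of each entry that vanishes at the corresponding end, and call the resulting matrix $\Psi^{-1}\sN\Psi$. Explicitly,
\[
\sN(t,x)=\int_\R\Ad\sT((t,x),(t,y))\,(\Pi-\one_{y>x})W(t,y)\,dy.
\]
By \eqref{eq:Ad}, $\sN$ is holomorphic in $z$, is bounded uniformly for $\mu\ge\kappa$, and tends to zero as $x\to+\infty$. It solves $\sN_x=[\mathsf U,\sN]+W$. With $e=\sN_{22}-\sN_{11}$, this reads
\[
\partial_x\sN_{12}=-2iz\sN_{12}+w+qe,\quad\partial_x\sN_{21}=2iz\sN_{21}+\bar w-\bar qe,\quad e_x=2(\bar q\sN_{12}-q\sN_{21}).
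\]
Solve the first two equations by variation of constants and integrate by parts once. This gives $\sN_{12},\sN_{21}=O(|z|^{-1})$, and hence $e,e_x=O(|z|^{-1})$. Inserting these bounds and integrating the terms in $w$ by parts again, we find
\[
\sN_{12}=\frac w{2iz}+O(|z|^{-2}),\qquad\sN_{21}=-\frac{\bar w}{2iz}+O(|z|^{-2}).
\]
The constants here depend on $q$ and $w$, but they play no quantitative role.

Extend $\sP$ and $\sN$ to $\mu\le-\kappa$ by $\sharp$-reflection. The expansion of $\sN_{12}$ remains valid there. Let $\Gamma$ be the positively oriented boundary of the strip $|\mu|<\kappa$. The $O(|z|^{-2})$ remainder integrates to zero over $\Gamma$, as one sees by closing the contours outwards. So
\[
\pi w(p)=\lim_{h\downarrow0}\int_\Gamma e^{-hz^2}\sN_{12}(p;z)\,dz.
\]

Integrate the closed form from $(0,x)$ to $p=(1,x)$. This shows that $\sN(p)-\Ad\sT(p,(0,x))\sN(0,x)$ is the restriction of a single entire function, which is $O(e^{C|z|})$ in the strip. The same holds for the contribution of $\one_{y>x}$ to $\sN(0,x)$, since $w(0)$ has compact support. Such functions do not contribute to the contour integral. Therefore
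\begin{equation}\label{eq:rep}
\pi w(1,x)=\lim_{h\downarrow0}\int_\R\int_\Gamma e^{-hz^2}\big[\Ad\sT((1,x),(0,y))\,\Pi W(0,y)\big]_{12}\,dz\,dy.
\end{equation}

\smallskip\noindent\textit{Step 4. The kernel.}
Take $h\le\kappa^{-2}$, so that the Gaussian is bounded in the strip. Split $\Gamma$ at $\lambda=\lambda_1$. On $\mu=\kappa$ we have $\varrho\sim e^{-4\kappa(\lambda-\lambda_1)}$, and the bounds on the lower line follow by reflection. By \eqref{eq:Ad}, the part $\lambda>\lambda_1$ contributes $O(|w(0,y)|)$ to the inner integral in \eqref{eq:rep}.

For $\lambda<\lambda_1$, write $\Pi=1-(1-\Pi)$. By \eqref{eq:P} and \eqref{eq:Ad}, the off-diagonal entries of $\Ad\sT(1-\Pi)W$ are
\[
\lesssim\big(\varrho^{-2}+(|m_+|+|m_-|)(p)\,(|m_+|+|m_-|)(p')\big)|w(0,y)|.
\]
By \eqref{eq:mL2}, they contribute $O(A^2|w(0,y)|)$. The remaining integrand $e^{-hz^2}\Ad\sT\,W$ is entire, so its contour can be moved to the path of Step 2. There it contributes $O(\kappa^5\kappa^{12}|w(0,y)|)$. Since $\kappa^{17}\sim A^{34}$, the proof is complete.
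\end{proof}

\begin{cor}\label{cor:lin}
Let $q,\tilde q$ be $L^2$ solutions of \eqref{nls} with norms at most $A$, and let $|\sigma|\le1/2$. The Cauchy problem for $\mathcal L_q$ is uniquely solvable in $X^{\sigma,b}$, and
\begin{align}
\|w\|_{X^{\sigma,b}}&\lesssim A^{88}\big(\|w(0)\|_{H^\sigma}+\|\mathcal L_qw\|_{X^{\sigma,b-1}}\big),\label{eq:Lq}\\
\|q-\tilde q\|_{X^{\sigma,b}}&\lesssim A^{88}\|q(0)-\tilde q(0)\|_{H^\sigma}\qquad\text{if }\sigma\le0.\label{eq:lip}
\end{align}
\end{cor}

\begin{proof}
By \eqref{eq:cubic}, the operator $V_q:X^{\sigma,b}\to X^{\sigma,b-1}$ depends continuously on $q\in X^{0,b}$. By approximation, it suffices to prove the estimates for Schwartz functions. Put $F=\mathcal L_qw$.

Let $\sigma=0$. Write $w=w_0+w_1$, where $(i\partial_t+\partial_x^2)w_0=F$ and $w_0(0)=w(0)$. Then $\mathcal L_qw_1=V_qw_0$ and $\|V_qw_0\|_{L^1_x}\lesssim A^2\|w_0\|_{L^\infty_x}$. Duhamel's formula, Proposition \ref{prop:disp} and Young's inequality give $\|w\|_{L^4_tL^\infty_x}\lesssim A^{36}\|w_0\|_{X^{0,b}}$. By \eqref{eq:q}, $\|V_qw\|_{L^2_{t,x}}\lesssim A^3\|w\|_{L^4_tL^\infty_x}$. So \eqref{eq:Lq} holds for $\sigma=0$ with the constant $A^{39}$.

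Now let $G=\jap D^{|\sigma|}$. The symbols of $[G,V_q]$ are $O(d^{1/2})$. By Lemma \ref{lem:cubic} and \eqref{eq:q}, this commutator has norm $O(A^{10})$ from $X^{0,b}$ to $X^{0,b-1}$. If $\sigma>0$, apply the case $\sigma=0$ to $w$ and then to $\mathcal L_qGw=GF+[G,V_q]w$. If $\sigma<0$, write $w=Gy-y'$, where
\[
\mathcal L_qy=G^{-1}F,\quad y(0)=G^{-1}w(0),\qquad\mathcal L_qy'=[G,V_q]y,\quad y'(0)=0,
\]
and bound $y$ and $y'$ in $X^{0,b}$. In both cases the constant is $A^{39+10+39}$. Finally, \eqref{eq:lip} follows by differentiating the flow along the segment joining the two data.
\end{proof}

\section{Local and global well-posedness}\label{sec:well}

Let $\beta>0$. After multiplying $u$ by a constant, we may assume $\beta=2$. Put
\[
\epsilon_0=\min(10^{-4},\nu/200),\qquad\rho=1/32,
\]
and let $(k,s)\in\mathcal B$. Given $\|u_0\|_{H^k}\le R$, let $q$ and $q_L$ be the solutions of \eqref{nls} with data $u_0$ and $P_{\le L}u_0$. Norms without a subscript are taken over $[0,1]$.

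\begin{lem}\label{lem:rough}
We have $q\in X^{-\rho,b}$, and
\begin{equation}\label{eq:tail}
\|q-q_L\|_{X^{-\sigma,b}}\lesssim_RL^{89\epsilon-\sigma},\qquad\rho\le\sigma\le1/2.
\end{equation}
There is a bounded operator $\mathcal S:X^{3\rho,b-1}\to X^{2\rho,b}$ with $\mathcal L_q\mathcal SF=F$ and $(\mathcal SF)(0)=0$. The restriction of $\mathcal SF$ to $[0,T]$ depends only on that of $F$. Both $q\in X^{-\rho,b}$ and $\mathcal S$ are bounded in terms of $R$, and depend continuously on $u_0\in H^k$.
\end{lem}

\begin{proof}
We apply Corollary \ref{cor:lin} with $A\lesssim_RL^\epsilon$. By \eqref{eq:lip}, $\|q_{2L}-q_L\|_{X^{-\sigma,b}}\lesssim_RL^{89\epsilon-\sigma}$. These bounds are summable, and the limit is $q$ by Lemma \ref{lem:hkv}.

Let $\mathcal S_L$ invert $\mathcal L_{q_L}$ with zero data. Then
\[
\mathcal S_{2L}-\mathcal S_L=\mathcal S_{2L}(V_{q_{2L}}-V_{q_L})\mathcal S_L.
\]
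Apply \eqref{eq:cubic} with input regularities $-\rho,0,3\rho$ and output regularity $2\rho$. With \eqref{eq:q} and \eqref{eq:Lq}, this gives
\[
\|\mathcal S_{2L}-\mathcal S_L\|_{X^{3\rho,b-1}\to X^{2\rho,b}}\lesssim_RA^{88+5+88}L^{89\epsilon-\rho}\lesssim_RL^{270\epsilon-\rho}.
\]
As $270\epsilon<\rho$, the limit $\mathcal S=\lim\mathcal S_L$ exists. The equation passes to the limit by \eqref{eq:cubic}. Each $q_L$ and $\mathcal S_L$ is continuous in $u_0$, and the convergence is uniform on bounded sets. This gives the continuity.
\end{proof}

The loss of regularity from $k$ to $-\rho$ prevents \eqref{eq:B2} from reaching the line $s=4k$. We recover it with a bilinear virial identity, in the manner of \cite{PV,IT}.

\begin{lem}\label{lem:sharp}
For small $\theta$, $\|\partial_x(q\bar u)\|_{Y^{s,b'}}\lesssim_R\|u\|_{L^\infty_tH^k}+\|u\|_{X^{-\rho,b}}$.
\end{lem}

\begin{proof}
\textit{Step 1. Reduction.}
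Telescope $\chi(\xi_1/H)\chi(\eta/\sqrt H)$ in $H$ and subdivide the differences. For a small $c>0$, this writes $1-\chi(\xi_1)\chi(\eta)$ as a sum over $H$ of finitely many symbols $a_1(\xi_1/H)a_2(\eta/\sqrt H)$. Each $a_j\in C_c^\infty$ is real, does not depend on $H$, and is supported within distance $c$ of a point $x_j$. These points satisfy $1/2\le|x_1|+x_2^2\le6$.

Bounded values of $H$ are handled by the $L^4$ embedding. If $|2x_1+3x_2^2|<1/10$ and $H$ is large, then $|\Omega|\gtrsim H^{3/2}$ on the support. Lemma \ref{lem:block}(ii) then gives the factor $H^{2\rho-3/5}\le H^{-1/2}$. For the other symbols, we claim that
\begin{equation}\label{eq:virial}
\|a_1(D/H)q\cdot a_2(D/\sqrt H)v\|_{L^2_{t,x}}\lesssim_RH^{\epsilon-\frac12}\|v\|_{Y^{0,b}}.
\end{equation}
Granting this, normalize $u$. The corresponding pieces of $\Lambda(q,u,v)$ are then bounded both by $H^{2\epsilon-1/2}\|v\|_{Y^{0,b}}$ and by $H^{2\rho}\|v\|_{L^2}$. We interpolate and sum as in the proof of \eqref{eq:B2}, using $s<-4\epsilon$.

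\smallskip\noindent\textit{Step 2. Proof of \eqref{eq:virial}.}
Let $L=H^2$. By \eqref{eq:tail} with $\sigma=1/2$, $\|a_1(D/H)(q-q_L)\|_{X^{0,b}}\lesssim_R1$. Lemma \ref{lem:block}(i) therefore allows us to replace $q$ by $q_L$.

The function $y=a_1(D/H)q_L$ solves $iy_t+y_{xx}=2|q_L|^2y+G$, where $G=2[a_1(D/H),|q_L|^2]q_L$. Write the commutator using the kernel of $a_1(D/H)$, and use $\|f(\cdot+h)-f\|_{L^2}\lesssim|h|^{1/2}\|f\|_{\dot H^{1/2}}$. With \eqref{eq:OT} and \eqref{eq:q}, we obtain
\[
\|\bar yG\|_{L^1_{t,x}}\lesssim H^{-\frac12}\||D|^{\frac12}|q_L|^2\|_{L^2_{t,x}}\|q_L\|_{L^4_{t,x}}^2\lesssim_RH^{40\epsilon-\frac12}\le1.
\]
Also $\|y\|_{L^\infty_tL^2_x}\lesssim_RH^\epsilon$, by Lemma \ref{lem:hkv}.

By transference, we may replace $a_2(D/\sqrt H)v$ by a free Airy wave $V$ with the same frequency support and $\|V\|_{L^2_x}=1$. Put $\Theta=\int_{-\infty}^x|V|^2$. Then
\begin{equation}\label{eq:mor}
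\frac d{dt}\int\Theta|y|^2=\int\big(|V_x|^2-2\Re(\bar VV_{xx})\big)|y|^2+2\int|V|^2\Im(\bar yy_x)+2\int\Theta\Im(\bar yG).
\end{equation}
Let $\mathcal Z=\sup_h\|y\,V(\cdot,\cdot+h)\|^2_{L^2_{t,x}}$, which is finite. The function $y_x-iHx_1y$ is the convolution of $y$ with a kernel of $L^1$ norm $O(cH)$. Likewise, for $j=1,2$, the function $\partial_x^jV-(i\sqrt Hx_2)^jV$ is the convolution of $V$ with a kernel of norm $O(cH^{j/2})$. Hence the time integral of the first two terms on the right of \eqref{eq:mor} is
\[
H(2x_1+3x_2^2)\|yV\|_{L^2_{t,x}}^2+O(cH\mathcal Z),
\]
with an absolute implicit constant. Apply this to all translates of $V$ and take $c$ small. We obtain $H\mathcal Z\lesssim_RH^{2\epsilon}$, which is \eqref{eq:virial}.
\end{proof}

\begin{prop}\label{prop:lwp}
For each $R$ there is $T_R>0$ with the following property. All data with $\|u_0\|_{H^k}+\|v_0\|_{H^s}\le R$ have a solution on $J=[0,T_R]$ such that
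\[
\|u-q\|_{X_J^{2\rho,b}}\le1,\qquad\|v\|_{Y_J^{s,b}}\lesssim R.
\]
This solution depends continuously on the data, with values in $C(J;H^k\times H^s)$. For smooth data it is the smooth solution.
\end{prop}

\begin{proof}
We seek $u=q+w$, where $(w,v)$ is a fixed point of
\begin{align*}
w&=\mathcal S\big(4q|w|^2+2\bar qw^2+2|w|^2w+\alpha(q+w)v\big),\\
v&=e^{-t\partial_x^3}v_0+\int_0^te^{-(t-t')\partial_x^3}\partial_x\big(\gamma|q+w|^2-\tfrac12v^2\big)\,dt'
\end{align*}
in $X_J^{2\rho,b}\times Y_J^{s,b}$. The cubic terms lie in $X^{3\rho,b'}$ by \eqref{eq:cubic}, since $-\rho+2\rho+2\rho=3\rho$. So does $(q+w)v$ by \eqref{eq:B1}, since $4\rho=1/8<(1+s)/2$. The nonlinear terms in the second line lie in $Y^{s,b'}$, by Lemmas \ref{lem:kpv}, \ref{lem:hkv} and \ref{lem:sharp} and by \eqref{eq:B2}. Every term gains a factor $T_R^\theta$ from \eqref{eq:time}. For small $T_R$, the map is therefore a contraction on the stated set.

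Next we check that the map is continuous in the data. For the first line, this follows from Lemma \ref{lem:rough}. In the second line, the terms that contain $q$ are continuous in $u_0$ with values in $Y^{s_0,b'}$, where $s_0=\min(s,-1/2)$. This follows from \eqref{eq:B2} with $\sigma=\rho$. By Lemma \ref{lem:sharp}, the same terms are bounded in $Y^{s_1,b'}$ for a fixed $s_1\in(s,4k)$. Interpolation gives continuity in $Y^{s,b'}$.

Thus the fixed point is continuous in the data. Lemma \ref{lem:hkv} gives the continuity of $q$ in $C(J;H^k)$. By \eqref{eq:cubic} and \eqref{eq:tail}, $q$ solves \eqref{nls} as a distribution, so $(u,v)$ solves \eqref{sys}. If the data are smooth, then $(u,v)\in X_J^{0,b}\times Y_J^{s,b}$, where solutions are unique.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gwp}]
Fix $T$ and a bounded set of smooth data in $H^k\times H^s$, and let $s_0=\min(s,-1/2)$. By Theorem \ref{thm:bound}, the solutions are global and are uniformly bounded in $H^k\times H^{s_0}$ on $[0,T]$.

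Apply Proposition \ref{prop:lwp} at the regularity $(k,s_0)$, on intervals $J=[t_0,t_0+\tau]$ of a uniform length. On each of them, $\partial_x|u|^2$ is bounded in $Y_J^{s,b'}$, by Lemma \ref{lem:sharp} and \eqref{eq:B2}. The weighted form of Lemma \ref{lem:kpv} gives
\[
\|v\|_{Y_J^{s,b}}\le C\big(\|v(t_0)\|_{H^s}+1+\tau^\theta\|v\|_{Y_J^{s_0,b}}\|v\|_{Y_J^{s,b}}\big),
\]
with a uniform constant. For small $\tau$, the last term can be absorbed. Iterating, we find that the solutions are uniformly bounded in $H^k\times H^s$ on $[0,T]$.

Now take any sequence of smooth data that converges in $H^k\times H^s$. By the uniform bound, finitely many applications of Proposition \ref{prop:lwp} show that the solutions converge in $C([0,T];H^k\times H^s)$. Since smooth data are dense, the flow has a unique continuous extension.
\end{proof}

\section{Ill-posedness}\label{sec:ill}

We use the resonant interaction that makes the second iterate unbounded for $s>4k$ \cite{Wu,BCZ}, and show that this iterate dominates the true solution.

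\begin{proof}[Proof of Theorem \ref{thm:ill}]
For large $M$, put $A=M^{2\epsilon}/\log M$ and $\xi_\pm=(-M^2\pm M)/2$. Take
\[
\hat u_0(\xi)=AM\sum_\pm\chi\big(M^2(\xi-\xi_\pm)\big),\qquad v_0=0.
\]
Then $\|u_0\|_{H^k}\sim1/\log M\to0$. Let $U=e^{it\partial_x^2}u_0$ and $\mu=AM^{-2/9}$. Since $A\le M^{1/6}$, we have $\mu\to0$. On $[0,1]$,
\[
\|U\|_{X^{-1/9,b}}\lesssim\mu,\qquad\|U\|_{L^\infty_{t,x}}\lesssim A/M\le\mu,\qquad\||U|^2U\|_{L^2_{t,x}}\lesssim A^3M^{-2}\le\mu^3.
\]

Write $u=U+w$, and measure $w$ in $X^{0,b}$ and $v$ in $Y^{-1/2,b}$. We estimate the cubic terms that contain $U$ in $L^2_{t,x}$, and the other terms by Lemmas \ref{lem:kpv}, \ref{lem:cubic} and \ref{lem:coupling}. Up to constants, the Duhamel terms for $w$ and $v$ are bounded respectively by
\[
(\mu+\|w\|)^3+(\mu+\|w\|)\|v\|\qquad\text{and}\qquad(\mu+\|w\|)^2+\|v\|^2.
\]
The contraction principle gives $\|w\|\lesssim\mu^3$ and $\|v\|\lesssim\mu^2$. By uniqueness, these bounds hold for the smooth solution. It follows that
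\[
\|v-v_2\|_{L^\infty_tH^{-1/2}}\lesssim\mu^4,\qquad v_2=\gamma\int_0^te^{-(t-t')\partial_x^3}\partial_x|U|^2\,dt'.
\]

Let $S_M=\{|\eta-M|\le M^{-2}/2\}$. We have
\[
|\hat v_2(t,\eta)|=c|\eta|\,\Big|\int_0^t\!\!\int e^{-it'\Omega}\,\hat u_0(\xi_1+\eta)\,\hat u_0(\xi_1)\,d\xi_1\,dt'\Big|,\qquad\Omega=\eta(\eta^2+\eta+2\xi_1).
\]
For $\eta\in S_M$, the integrand is supported in $|\xi_1-\xi_-|\le2M^{-2}$, where $|\Omega|\lesssim1$. Since $\hat u_0\ge0$, there is $t_0>0$, independent of $M$, such that $|\hat v_2(t,\eta)|\gtrsim tA^2M$ on $S_M$ for $0<t\le t_0$. Hence $\|\hat v_2(t)\|_{L^2(S_M)}\gtrsim tA^2$. On the other hand,
\[
\|\hat v(t)-\hat v_2(t)\|_{L^2(S_M)}\lesssim M^{1/2}\mu^4=A^4M^{-7/18}\le A^2M^{-1/18}.
\]
For fixed $t\in(0,t_0]$ and large $M$, we conclude that
\[
\|v(t)\|_{H^s}\gtrsim tA^2M^s=t\,\frac{M^{s-4k}}{\log^2M}\longrightarrow\infty.\qedhere
\]
\end{proof}

\end{document}
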